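\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Connected Isentropes in a Space of Quartic Polynomials:\\
A Proof without Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of Radulescu's theorem that topological entropy
has connected level sets in the family of compositions of two logistic maps.
We study the parameter curves on which a critical value lands on a critical
point. Tsujii's transversality argument shows that they are smooth and that
entropy is monotone along them. The same computation deforms their normal
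vector to a constant vector without passing through zero, so none of them is a
closed loop. A maximum principle for the entropy follows, and with it the
theorem. The proof needs no rigidity theorem, no density of hyperbolicity, no
quasiconformal maps and no model family.
\end{abstract}

\tableofcontents

\section{Previous work and summary of results}

How does the complexity of an interval map depend on its parameters? For the
logistic maps $q_v(x)=4vx(1-x)$, $0\le v\le1$, topological entropy is a
nondecreasing function of $v$ (see \cite{MTh}, \cite{T}). With several
parameters one asks instead whether its level sets, the \emph{isentropes}, are
connected. Milnor and Tresser \cite{MT} proved this for cubic maps, and Bruin
and van Strien \cite{BvS} for polynomials of any degree with real critical
points. Our subject is the theorem of Radulescu \cite{R}: \textbf{every
isentrope of the family $q_w\circ q_v$, $(v,w)\in P^Q=[0,1]^2$, is connected.}

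The proofs in \cite{MT} and \cite{R} cut the parameter space along
\emph{bones}, the curves on which a critical point is periodic, and match the
pieces with those of a piecewise linear model. The deep step is to show that
no bone contains a loop. For this, \cite{MT} relies on Heckman's thesis
\cite{He}, and \cite{R} derives density of hyperbolicity from the rigidity
theorem of \cite{KSvS}. The shortest earlier proof we know is Kozlovski's
\cite{K}, which covers many other families too. It uses models of constant
slope, and it also depends on rigidity \cite[\S3]{K}. Levin, Shen and van
Strien \cite{LSvS} obtained monotonicity along bones from positive
transversality, and asked whether this could simplify the proofs of
connectedness. Gao \cite{G} used their result to exclude loops for unimodal
quadratic rational maps, but he too needs density of hyperbolicity.

We show that in $P^Q$ the transversality computation is enough. The argument
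runs as follows.

Section 2 proves the three lemmas of kneading theory that we need. They are
versions of classical facts from \cite{MTh}.

Section 3 attaches to each critical relation a vector $N(\rho)$,
$0\le\rho\le1$, and shows that it never vanishes. Here $N(1)$ is normal to the
curve defined by the relation, and $N(0)$ is a coordinate vector. The method,
including the auxiliary variable $\rho$, is Tsujii's \cite{T}. It rests on
Thurston's contraction principle for quadratic differentials \cite{DH}, and
was extended to several critical points in \cite{LSvS}, where related work of
Epstein, Levin and others is surveyed. We claim no novelty for this section,
but we give the full proof.

Section 4 studies the curves, which we call \emph{ribs}. Their smoothness and
the monotonicity of entropy along them follow as in \cite{LSvS}. The first
step that we believe to be new is to read $\rho$ as a homotopy parameter,
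which rules out loops by a winding number.

Section 5 contains the second such step. By following a rib of least depth, we
show that each component of a strict sublevel or superlevel set of the entropy
reaches $\partial P^Q$. This takes the place of the model family and of the
cell-by-cell maximum principle of \cite[Lemma 9.3]{MT} and \cite{R}. The main
result is Theorem \ref{main}.

Apart from calculus and elementary topology, we quote three standard results.
\begin{itemize}
\item[(A)] A continuous piecewise monotone interval map $F$ has entropy
$\lim\frac1m\log\ell(F^{\circ m})$, where $\ell$ counts the maximal intervals
of monotonicity \cite{MS}.
\item[(B)] Entropy is continuous on the space of $C^\infty$ self-maps of a
compact interval, with the $C^\infty$ topology. (Lower semicontinuity is in
\cite{Mi}, upper semicontinuity in \cite{Y}, \cite{N}; see also
\cite[\S4]{MT}.)
\item[(C)] The tangent vector of a smooth regular simple closed plane curve
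has winding number $\pm1$ about the origin \cite{Ho}.
\end{itemize}

\section{Combinatorics}

\subsection{Orbits and itineraries}

Put $c=\frac12$. For $p=(v_1,v_2)\in P^Q$ let $f_j=q_{v_j}$, and let $h(p)$ be
the entropy of $F_p=f_2\circ f_1$ on $[0,1]$. The function $h$ is continuous
by (B). It vanishes when $v_1v_2=0$, since $F_p$ is then constant. Throughout
Sections 2 and 3, parameters lie in $P_+=(0,1]^2$.

Take two copies $I_1,I_2$ of $[0,1]$, and let $e_1,e_2$ be the standard basis
of $\R^2$. Labels that distinguish the two maps are read modulo $2$. We regard
$f_j$ as a map $I_{j-1}\to I_j$, so that $v_j\in I_j$ and $F_p$ acts on $I_2$.
The orbit of $y\in I_i$, and the derivatives along it, are
\[
y_0=y,\quad y_k=f_{i+k}(y_{k-1}),\qquad\qquad
D_0(y)=1,\quad D_k(y)=f'_{i+k}(y_{k-1})\,D_{k-1}(y).
\]

\begin{defn}
The \emph{depth} of $y$ is the least $k\ge0$ with $y_k=c$, or $\infty$ if
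there is none. The \emph{signed itinerary} of $y$ is the sequence
\[
\theta_p(y)=\Big(\sgn\big(D_k(y)(y_k-c)\big)\Big)_{k\ge0}.
\]
Such sequences are ordered lexicographically.
\end{defn}

If $y$ has depth $n$, then $D_k(y)\ne0$ exactly when $k\le n$, and the $k$-th
entry of $\theta_p(y)$ is nonzero exactly when $k<n$. In particular
$\theta_p(y)$ determines the depth. The endpoints $0$ and $1$ have infinite
depth.

\begin{lemma}\label{order}
If $y<z$ in $I_i$, then $\theta_p(y)\le\theta_p(z)$. The inequality is strict
if either point has finite depth.
\end{lemma}

\begin{proof}
Suppose that the entries of index less than $k$ agree and are nonzero. Then
$y_j$ and $z_j$ lie strictly on the same side of $c$ for each $j<k$. Hence
$D_k(y)$, $D_k(z)$ and $z_k-y_k$ have a common sign $\sigma\ne0$, and
$\sigma(y_k-c)<\sigma(z_k-c)$. So either the $k$-th entry for $y$ is smaller
than that for $z$, or these entries again agree and are nonzero. By induction,
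either $\theta_p(y)<\theta_p(z)$, or the two sequences are equal and contain
no zero.
\end{proof}

\subsection{Kneading-data and entropy}

For the critical value $v_i\in I_i$, denote the orbit by $x^i_k(p)$, the
derivatives by $D^i_k(p)$, the depth by $n_i(p)$ and the signed itinerary by
$K_i(p)$. The functions $x^i_k$ and $D^i_k$ are polynomials in $p$.

\begin{lemma}\label{compare}
If $K_i(p)\le K_i(p')$ for $i=1,2$, then $h(p)\le h(p')$.
\end{lemma}

\begin{proof}
Write $p'=(v_1',v_2')$. We claim that for each $i$ and each $y\in I_i$ of
finite depth under $p$, there is $y'\in I_i$ with
$\theta_{p'}(y')=\theta_p(y)$. At depth $0$ take $y'=c$. Otherwise
$z=f_{i+1}(y)<v_{i+1}$ has smaller depth, so by induction it has a partner
$z'\in I_{i+1}$. By Lemma \ref{order},
\[
\theta_{p'}(z')=\theta_p(z)<K_{i+1}(p)\le K_{i+1}(p'),
\]
and by the same lemma $z'<v'_{i+1}$. Thus $z'$ has a preimage under
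$q_{v'_{i+1}}$ on each side of $c$. The one on the same side as $y$ is the
required $y'$.

The map $y\mapsto y'$ preserves depth, and is injective by Lemma \ref{order}.
The points of $I_2$ of depth less than $2m$ are the zeros of
$(F_p^{\circ m})'=D_{2m}$. Each is a turning point, because the first visit to
$c$ folds a neighbourhood of it. Therefore
$\ell(F_p^{\circ m})\le\ell(F_{p'}^{\circ m})$ for all $m$, and (A) applies.
\end{proof}

\begin{lemma}\label{path}
Fix $i\in\{1,2\}$.
\begin{itemize}
\item[(a)] If $n_i$ is constant, finite or infinite, on a connected subset of
$P_+$, then so is $K_i$.
\item[(b)] Let $p(t)$ be a smooth path in $P_+$. Suppose that
$\dot p\cdot\nabla x^i_n/D^i_n>0$ at every $t$ for which $n=n_i(p(t))$ is
finite. Then $K_i(p(t))$ is nondecreasing.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each entry of $K_i$ is either identically zero or the sign of a continuous
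function without zeros.

(b) Fix $m$, and let $\kappa(t)$ consist of the entries of $K_i(p(t))$ of
index at most $m$. It suffices to show that $\kappa$ is nondecreasing. Fix
$t_0$ and put $n=n_i(p(t_0))$. If $n>m$, then $\kappa$ is constant near $t_0$.
If $n\le m$, then near $t_0$ the entries of index less than $n$ are constant,
and by hypothesis the $n$-th entry is $\sgn(t-t_0)$. In both cases
$\kappa\le\kappa(t_0)$ just to the left of $t_0$, and $\kappa\ge\kappa(t_0)$
just to the right.

Given $a<b$, apply this at $t_0=\sup\{t\in[a,b]:\kappa(t)\ge\kappa(a)\}$. The
inequality on the left gives $\kappa(t_0)\ge\kappa(a)$, and the one on the
right then forces $t_0=b$.
\end{proof}

\section{Transversality in $P^Q$}

\subsection{The push-forward operator}

For $0<v\le1$, a rational function $\varphi$ and a point $x\in[0,1]$, put
\[
(T_v\varphi)(z)=\sum_{q_v(y)=z}\frac{\varphi(y)}{q_v'(y)^2},
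\qquad\qquad
\omega_x(z)=\frac{x(1-x)}{z(1-z)(z-x)},
\]
where the sum is over complex preimages. Note that $\omega_0=\omega_1=0$. For
$0<x<1$, the poles of $\omega_x$ are $0$, $1$ and $x$. They are simple, and
the residue at $x$ is $1$.

\begin{lemma}\label{formula}
We have $T_v\omega_c=0$. For $x\in[0,1]$ and $u=q_v(x)$,
\[
q_v'(x)\,T_v\omega_x=\omega_u-\frac uv\,\omega_v .
\]
\end{lemma}

\begin{proof}
The preimages $y$ and $1-y$ of a generic point $z$ satisfy
\[
\frac{x(1-x)}{y(1-y)}=\frac uz,\qquad
q_v'(y)^2=q_v'(1-y)^2=16v(v-z),\qquad
\frac1{y-x}+\frac1{1-y-x}=\frac{q_v'(x)}{z-u}.
\]
Hence
\[
T_v\omega_x(z)=\frac{u\,q_v'(x)}{16v\,z(v-z)(z-u)},
\]
which vanishes for $x=c$. Since $q_v'(x)^2=16v(v-u)$, we get
\[
q_v'(x)\,T_v\omega_x(z)=\frac{u(u-v)}{z(z-u)(z-v)}
=\frac{u}{z(1-z)}\left(\frac{1-u}{z-u}-\frac{1-v}{z-v}\right).\qedhere
\]
\end{proof}

Fix $p\in P_+$. On pairs $\Phi=\varphi_1e_1+\varphi_2e_2$ of rational
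functions, define a linear operator $T$ by
\[
T(\varphi\,e_{j-1})=(T_{v_j}\varphi)\,e_j .
\]

\begin{lemma}\label{contract}
Suppose that all poles of $\varphi_1$ and $\varphi_2$ in $\C$ are simple. If
$\Phi=\rho\,T\Phi$ for some $\rho\in[0,1]$, then $\Phi=0$.
\end{lemma}

\begin{proof}
Take an open disc $\Delta$ about $0$ so large that it contains the closures of
$f_1^{-1}(\Delta)$ and $f_2^{-1}(\Delta)$. Simple poles are locally integrable
with respect to area, so
$\|\Phi\|=\int_\Delta(|\varphi_1|+|\varphi_2|)$ is finite. The area Jacobian
of $f_j$ is $|f_j'|^2$. The triangle inequality and a change of variables give
\[
\int_\Delta|T_{v_j}\varphi_{j-1}|
\le\int_{f_j^{-1}(\Delta)}|\varphi_{j-1}|
\le\int_\Delta|\varphi_{j-1}|,
\]
and the second inequality is strict unless $\varphi_{j-1}=0$. Thus
$\|T\Phi\|<\|\Phi\|$ whenever $\Phi\ne0$.
\end{proof}

\subsection{A deformation of the gradient}

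When $n=n_i(p)$ is finite, define for $0\le\rho\le1$ the vector
\begin{equation}\label{N}
N^i(p,\rho)=\sum_{k=0}^{n}\frac{\rho^k}{D^i_k}\,
\frac{x^i_k}{v_{i+k}}\;e_{i+k}\ \in\R^2 .
\end{equation}
Differentiating $x^i_0=v_i$ and $x^i_k=4v_{i+k}x^i_{k-1}(1-x^i_{k-1})$ with
respect to $p$, we find $\nabla x^i_0=e_i$ and
\[
\frac{\nabla x^i_k}{D^i_k}=\frac{\nabla x^i_{k-1}}{D^i_{k-1}}
+\frac1{D^i_k}\,\frac{x^i_k}{v_{i+k}}\;e_{i+k}\qquad(1\le k\le n).
\]
Therefore
\begin{equation}\label{ends}
N^i(p,0)=e_i,\qquad\qquad N^i(p,1)=\frac{\nabla x^i_n}{D^i_n}.
\end{equation}

\begin{thm}\label{trans}
Let $p\in P_+$ and $\rho\in[0,1]$.
\begin{itemize}
\item[(a)] If $n_i(p)$ is finite, then $N^i(p,\rho)\ne0$.
\item[(b)] If $n_1(p)$ and $n_2(p)$ are finite, then
$\det\big(N^1(p,\rho),N^2(p,\rho)\big)>0$.
\item[(c)] If $n_i(p)$ is finite and $v_{i+1}=1$, then
$e_i\cdot N^i(p,\rho)>0$.
\end{itemize}
\end{thm}

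\begin{proof}
Let $S$ be the set of $i\in\{1,2\}$ for which $n_i=n_i(p)$ is finite. For
$i\in S$ we have $0<v_i<1$, and we put
\[
\Phi^i=\sum_{k=0}^{n_i}\frac{\rho^k}{D^i_k}\,\omega_{x^i_k}\,e_{i+k}.
\]
For $1\le k\le n_i$ we have $x^i_{k-1}\ne c$, so $x^i_k\ne v_{i+k}$. Hence,
for $i,j\in S$, the residue at $v_j$ of the $j$-th component of $\Phi^i$ is
$1$ if $i=j$ and $0$ otherwise. In particular the $\Phi^i$ are linearly
independent.

By Lemma \ref{formula}, $T$ annihilates the last term of $\Phi^i$, and the
other terms give
\[
\rho\,T\Phi^i=\sum_{k=1}^{n_i}\frac{\rho^k}{D^i_k}
\Big(\omega_{x^i_k}-\frac{x^i_k}{v_{i+k}}\,\omega_{v_{i+k}}\Big)e_{i+k}.
\]
The bracket vanishes for $k=0$, so we may include that index in the sum.
Writing $N^i=N^i(p,\rho)$, we obtain
\begin{equation}\label{key}
\Phi^i-\rho\,T\Phi^i
=(e_1\cdot N^i)\,\omega_{v_1}e_1+(e_2\cdot N^i)\,\omega_{v_2}e_2 .
\end{equation}
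By Lemma \ref{contract}, the left sides of \eqref{key}, for $i\in S$, are
linearly independent. Hence so are the vectors $N^i$. This proves (a), and
shows that the determinant in (b) is nonzero. In case (c) we have
$\omega_{v_{i+1}}=0$, so \eqref{key} forces $e_i\cdot N^i\ne0$.

The quantities in (b) and (c) are thus continuous functions of $\rho\in[0,1]$
without zeros. Both equal $1$ at $\rho=0$, so both are positive.
\end{proof}

\section{Topological properties of the ribs}

\subsection{Smoothness and the absence of loops}

\begin{defn}
For $i\in\{1,2\}$ and $0\le n<\infty$, let
$R^i_n=\{p\in(0,1)^2:n_i(p)=n\}$. A \emph{rib of depth $n$} is a connected
component of $R^1_n$ or of $R^2_n$.
\end{defn}

A rib of odd depth is a piece of a bone. On a rib of even depth, one critical
point lands on the other. We treat the two cases together.

\begin{thm}\label{arc}
Each $R^i_n$ is a smooth one-dimensional submanifold of $(0,1)^2$, with normal
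vector $N^i(p,1)$. Every rib is diffeomorphic to $\R$.
\end{thm}

\begin{proof}
The set $R^i_n$ is the zero set of $x^i_n-c$ in the open subset of $(0,1)^2$
where $D^i_n\ne0$. By \eqref{ends} and Theorem \ref{trans}(a), the gradient
$\nabla x^i_n=D^i_n\,N^i(p,1)$ does not vanish on it. This proves the first
assertion, so a rib is diffeomorphic to $\R$ or to a circle.

Suppose that a rib $\Gamma\subset R^i_n$ is a circle. By (C), its normal field
$p\mapsto N^i(p,1)$ has winding number $\pm1$. But formula \eqref{N}, in which
$n$ is now fixed, defines a continuous map
\[
N^i:\Gamma\times[0,1]\longrightarrow\R^2\setminus\{0\},
\]
by Theorem \ref{trans}(a). This is a homotopy between the normal field and the
constant field $e_i$. The winding number is therefore $0$, a contradiction.
\end{proof}

\subsection{The entropy along the ribs and the boundary}

\begin{thm}\label{mono}
The entropy $h$ is monotone along every rib.
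\end{thm}

\begin{proof}
Let $p(t)$, $t\in\R$, be a regular parametrization of a rib in $R^1_n$, and
write $N^i=N^i(p(t),1)$. The nonzero linear forms $\xi\mapsto\dot p\cdot\xi$
and $\xi\mapsto\det(N^1,\xi)$ both vanish at $N^1\ne0$. Hence
\[
\dot p\cdot\xi=\lambda(t)\det(N^1,\xi)\qquad\text{for all }\xi\in\R^2,
\]
where $\lambda$ is continuous and has no zeros. Reversing $t$ if necessary, we
may assume that $\lambda>0$.

By Lemma \ref{path}(a), $K_1$ is constant along the rib. Whenever $n_2(p(t))$
is finite, Theorem \ref{trans}(b) gives
$\dot p\cdot N^2=\lambda\det(N^1,N^2)>0$. So $K_2$ is nondecreasing, by
\eqref{ends} and Lemma \ref{path}(b). By Lemma \ref{compare}, $h$ is
nondecreasing as well. For a rib in $R^2_n$, use the form $\det(\xi,N^2)$ and
exchange the roles of $K_1$ and $K_2$.
\end{proof}

\begin{thm}\label{boundary}
The entropy is nondecreasing along each of the two arcs of $\partial P^Q$ from
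$(0,0)$ to $(1,1)$.
\end{thm}

\begin{proof}
Each arc begins with an edge on which $h=0$. Its other edge, without the
initial corner, is a path $v_i=t$, $v_{i+1}=1$, $0<t\le1$, with $\dot p=e_i$.
On this path $n_{i+1}=\infty$, so $K_{i+1}$ is constant. By Theorem
\ref{trans}(c), \eqref{ends} and Lemma \ref{path}(b), $K_i$ is nondecreasing.
Lemma \ref{compare} and the inequality $h\ge0$ finish the proof.
\end{proof}

\section{Topological conclusions}

\subsection{A maximum principle for the entropy}

\begin{thm}\label{max}
Let $s\in\R$. Every connected component $U$ of $\{p\in P^Q:h(p)<s\}$ or of
$\{p\in P^Q:h(p)>s\}$ meets $\partial P^Q$.
\end{thm}

\begin{proof}
Suppose that $U\subset(0,1)^2$. Since $h$ is continuous, $U$ is a bounded open
subset of the plane, and $h=s$ on its nonempty boundary $\partial U$. As
$h\ne s$ in $U$, it follows that $h$ is not constant on $U$.

If $n_1$ and $n_2$ were infinite throughout $U$, Lemmas \ref{path}(a) and
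\ref{compare} would make $h$ constant on $U$. So some $n_i$ takes a finite
value on $U$. Let $n$ be its \emph{least} value there. By this choice,
\[
U\cap R^i_n=\{p\in U:x^i_n(p)=c\},
\]
so this nonempty set is closed in $U$. Let $\Gamma$ be one of its components.
Then $\Gamma$ is closed in $U$, and it is an open subarc of a rib. By Theorems
\ref{arc} and \ref{mono}, there is a homeomorphism $\gamma:\R\to\Gamma$ such
that $h\circ\gamma$ is monotone.

No accumulation point of $\gamma(t)$ as $t\to\pm\infty$ lies in $U$. Indeed,
such a point would belong to $\Gamma$, which is impossible because $\gamma$ is
a homeomorphism. All these accumulation points therefore lie in $\partial U$.
Since $\overline U$ is compact, $h(\gamma(t))\to s$ both as $t\to-\infty$ and
as $t\to+\infty$. A monotone function with the same limit at both ends is
constant. Hence $h=s$ on $\Gamma\subset U$, a contradiction.
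\end{proof}

\begin{corol}\label{sub}
For every $s\in\R$, each of the subsets $\{h<s\}$ and $\{h>s\}$ of $P^Q$ is
connected or empty.
\end{corol}

\begin{proof}
By Theorem \ref{boundary}, the set $\{h<s\}\cap\partial P^Q$ is empty or is a
union of two arcs starting at $(0,0)$, hence connected. By Theorem \ref{max},
every component of $\{h<s\}$ meets it. So there is at most one component. The
same argument, with the corner $(1,1)$, applies to $\{h>s\}$.
\end{proof}

\subsection{The isentropes}

\begin{thm}[Radulescu]\label{main}
For every $h_0\in[0,\log4]$, the isentrope $\{p\in P^Q:h(p)=h_0\}$ is
connected.
\end{thm}

\begin{proof}
The isentrope is nonempty, since $h(0,0)=0$, $h(1,1)=\log4$ and $h$ is
continuous. For $\varepsilon>0$, the relatively open sets
$X=\{h<h_0+\varepsilon\}$ and $Y=\{h>h_0-\varepsilon\}$ cover the square
$P^Q$. By Corollary \ref{sub} they are connected, hence path connected. The
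Mayer--Vietoris sequence
\[
0=H_1(P^Q)\longrightarrow\widetilde H_0(X\cap Y)\longrightarrow
\widetilde H_0(X)\oplus\widetilde H_0(Y)=0
\]
shows that $W_\varepsilon=X\cap Y$ is connected. Moreover,
\[
\{h=h_0\}\subset\overline{W_\varepsilon}\subset\{|h-h_0|\le\varepsilon\}.
\]
Thus the isentrope is the intersection of the decreasing sequence of compact
connected sets $\overline{W_{1/m}}$, $m\ge1$, and so it is connected.
\end{proof}

\begin{thebibliography}{KSvS}

\bibitem[BvS]{BvS} H. Bruin and S. van Strien, \emph{Monotonicity of entropy
for real multimodal maps}, J. Amer. Math. Soc. 28 (2015), 1--61.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's
topological characterization of rational functions}, Acta Math. 171 (1993),
263--297.

\bibitem[G]{G} Y. Gao, \emph{Monotonicity of entropy for unimodal real
quadratic rational maps}, arXiv:2009.03797.

\bibitem[He]{He} C. Heckman, \emph{Monotonicity and the construction of
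quasiconformal conjugacies in the real cubic family}, thesis, Stony Brook,
1996.

\bibitem[Ho]{Ho} H. Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen
ebener Kurven}, Compositio Math. 2 (1935), 50--62.

\bibitem[K]{K} O. Kozlovski, \emph{On the structure of isentropes of real
polynomials}, J. London Math. Soc. (2) 100 (2019), 159--182.

\bibitem[KSvS]{KSvS} O. Kozlovski, W. Shen and S. van Strien, \emph{Rigidity
for real polynomials}, Ann. of Math. 165 (2007), 749--841.

\bibitem[LSvS]{LSvS} G. Levin, W. Shen and S. van Strien, \emph{Positive
transversality via transfer operators and holomorphic motions with
applications to monotonicity for interval maps}, Nonlinearity 33 (2020),
3970--4012.

\bibitem[Mi]{Mi} M. Misiurewicz, \emph{Horseshoes for mappings of the
interval}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. 27 (1979), 167--169.

\bibitem[MS]{MS} M. Misiurewicz and W. Szlenk, \emph{Entropy of piecewise
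monotone mappings}, Studia Math. 67 (1980), 45--63.

\bibitem[MT]{MT} J. Milnor and C. Tresser, \emph{On entropy and monotonicity
for real cubic maps}, Comm. Math. Phys. 209 (2000), 123--178.

\bibitem[MTh]{MTh} J. Milnor and W. Thurston, \emph{On iterated maps of the
interval}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem[N]{N} S. Newhouse, \emph{Continuity properties of entropy}, Ann. of
Math. 129 (1989), 215--235.

\bibitem[R]{R} A. Radulescu, \emph{The connected isentropes conjecture in a
space of quartic polynomials}, Stony Brook IMS Preprint 2005/04,
arXiv:math/0505226.

\bibitem[T]{T} M. Tsujii, \emph{A simple proof for monotonicity of entropy in
the quadratic family}, Ergodic Theory Dynam. Systems 20 (2000), 925--933.

\bibitem[Y]{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57
(1987), 285--300.

\end{thebibliography}

\end{document}
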